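# Dynamic exponent of irreversible two-dimensional spin models with an Ising stationary state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transfer matrix methods are used to prove dynamic universality for a class of irreversible spin models on the square lattice. The class consists of all finite-range, up-down symmetric dynamics, with spin-flip rates bounded below, that keep the Ising distribution stationary and are, on spatial average, invariant under a half-turn. Their relaxation time, and the stationary mean square displacement of every observable at every time, agree with those of Glauber dynamics up to factors independent of the system size. The exponent $z$ is therefore exactly that of the kinetic Ising model.

PACS numbers: 05.70.Ln, 05.50.+q, 64.60.Ht

Local two-state models with up-down symmetry are believed to share the critical behaviour of the kinetic Ising model, whether or not they obey detailed balance. This belief comes from renormalization group arguments near four dimensions [1,2], and in two dimensions it is supported by simulations. Mendes and Santos [3] measured $z=2.170(5)$ and the initial slip exponent $\theta=0.191(2)$ for the majority vote model, while the reversible value is $z=2.1667(5)$ [4]. Recent work finds Ising static exponents with nonreciprocal couplings [5]. The rigorous results on $z$, a polynomial upper bound on the relaxation time [6] and the inequality $z\ge2$ [7], use detailed balance. We know of no proof of the dynamic part of the conjecture for general irreversible rates.

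That part can be isolated by requiring the stationary state to be exactly Onsager's. Irreversible dynamics with this property exist [8,9]. They have been classified for nearest-neighbour rates [10], and others can be built from local cycles in configuration space [11]. In other settings stationary currents can reduce a relaxation time to its square root [12], so a change of $z$ is not excluded in advance. In the present work we exclude it for isotropic rates of any range and any degree of irreversibility.

Our route is a sector inequality, which Varadhan derived from a cycle decomposition for exclusion processes [13]. Here no decomposition is given, and there is a real obstruction to finding one. Related obstructions occur for open quantum systems [14] and for parent Hamiltonians, where they are detected by truncating the operator [15]. We identify the obstruction with a local conserved charge of the transfer matrix and show that spatial symmetry makes it vanish. We use the fermion representation [16], in which bilinear charges of Ising chains are well known [17].

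The exponent $z$ can be read from either short or long times. Consider a stationary process with generator $\mathcal L$ on an $L\times L$ torus. Write $\langle f,g\rangle=\langle fg\rangle$, $\|f\|^2=\langle f^2\rangle$ and $f_t=e^{t\mathcal L}f$. For a real observable $f$ of mean zero, define

$$\Delta_f(t)=\big\langle[f(\sigma(t))-f(\sigma(0))]^2\big\rangle=2\langle f,f-f_t\rangle,\qquad I_f(\mu)=\int_0^\infty e^{-\mu t}\langle f,f_t\rangle\,dt. \tag{1}$$

The relaxation time $\tau$ is the least $t$ such that $\|f_t\|\le e^{-1}\|f\|$ for all such $f$. Under detailed balance it is the inverse spectral gap. At criticality one expects $\tau\sim L^z$ and, for the total magnetization $M$, an integrated autocorrelation time $I_M(0)/\langle M^2\rangle\sim L^z$. At early times, $1\ll t\ll L^z$, one expects $\Delta_M(t)\sim L^2t^{\gamma/\nu z}$ [18]. None of these scaling laws is assumed below.

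The models are defined as follows. Let $\pi(\sigma)\propto\exp(K\sum_{\langle xy\rangle}\sigma_x\sigma_y)$ with $K>0$. Let $\sigma^D$ be $\sigma$ with the spins in $D$ reversed, and put

$$\mathcal Lf=\sum_D c_D\,\nabla_Df,\qquad \nabla_Df(\sigma)=f(\sigma^D)-f(\sigma). \tag{2}$$

We assume:

(a) The sets $D$ have diameter at most $r$, and $c_D$ depends only on spins within distance $r$ of $D$. All rates lie in $[0,c_+]$, and single-spin rates are at least $c_->0$.

(b) $c_D(-\sigma)=c_D(\sigma)$.

(c) $\pi$ is stationary.

(d) The average of $\mathcal L$ over all translations is invariant under $x\to-x$.

Translation invariance is not required. Condition (d) holds whenever $\mathcal L$ is invariant under a half-turn about some site, bond or plaquette.

Heat-bath Glauber dynamics, marked by a superscript G, belongs to the class. So does, for small $\epsilon$,

$$c_x=c_x^{\rm G}+\epsilon\sum_{y\sim x}\sigma_x\sigma_y\,\alpha_{xy}\,e^{-KH_{xy}},\qquad \alpha_{xy}=\sigma_{x-e}\sigma_{x-2e}-\sigma_{y+e}\sigma_{y+2e}, \tag{3}$$

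where $e=y-x$ and $H_{xy}$ is the sum of the spin products over the bonds touching $x$ or $y$. Since $\alpha_{yx}=-\alpha_{xy}$, the added term drives a probability current around the four states of each pair. This preserves $\pi$ and breaks detailed balance.

**Theorem.** *Under (a)–(d) there are $C$ and $L_0$, depending only on $K,r,c_\pm$, such that for $L\ge L_0$, every nonzero $f$ of mean zero, every $t>0$ and every $\mu\ge0$, the ratios*

$$\frac{\Delta_f(t)}{\Delta_f^{\rm G}(t)},\qquad \frac{I_f(\mu)}{I_f^{\rm G}(\mu)},\qquad \frac{\tau}{\tau^{\rm G}} \tag{4}$$

*lie between $1/C$ and $C$.*

Each of the three definitions of $z$ thus gives exactly its Glauber value. If the defining limits do not exist, the upper and lower limits agree separately. Masaoka, Soejima and Watanabe [7] proved that the heat-bath gap is at most a constant times $(\log L/L)^2$ for $K\ge K_c$ and large odd $L$. For these $K$ and $L$ we obtain, without detailed balance,

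$$\tau\ge C^{-1}(L/\log L)^2. \tag{5}$$

In the proof, $C$ denotes various constants depending only on $K,r,c_\pm$, and $L$ is large compared with them. Let $E_B$ be the Gibbs expectation over the spins in $B$, with all others fixed. A local function $f$ is called *null* if $E_Bf=0$ for some finite $B$, and hence for all larger sets.

We split the generator as $\mathcal L=\sum_x\mathcal L_x$, with $\mathcal L_x=\sum_{D\ni x}|D|^{-1}c_D\nabla_D$. Then $\langle\mathcal L_xg\rangle=\langle v_xg\rangle$, where

$$v_x(\sigma)=\sum_{D\ni x}\frac1{|D|}\left[c_D(\sigma^D)\frac{\pi(\sigma^D)}{\pi(\sigma)}-c_D(\sigma)\right]. \tag{6}$$

Each $v_x$ is local and even under $\sigma\to-\sigma$. It is also null, because $\mathcal L_x$ annihilates every function of the spins farther than $r$ from $x$. Condition (c) reads $\sum_xv_x=0$.

We regard $(v_x)$ as an $L$-periodic family of local functions on $\mathbb Z^2$. A periodic family $(f_x)$ is called *admissible* if each $f_x$ is even, is bounded by $C$, and depends only on spins within distance $C$ of $x$. Such families descend to the torus. The main task is to write $v$ as the divergence of an admissible null current.

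We first convert functions into operators. Let $X_n,Z_n$ be Pauli matrices on the chain $\mathbb Z$, and let $\mathcal A$ be the complex algebra of local operators generated by the $X_n$ and $Z_nZ_{n+1}$. The transfer matrix is

$$T=V_2^{1/2}V_1V_2^{1/2},\qquad V_1=e^{K^*\sum X_n},\qquad V_2=e^{K\sum Z_nZ_{n+1}}, \tag{7}$$

with $\sinh2K\sinh2K^*=1$. Let $S_1$ be the shift $n\to n+1$, and let $S_2O=TOT^{-1}$. The maps $S_2^{\pm1}$ are well defined on local operators, and they widen supports by at most two sites on each side. Let $\vartheta$ be transposition followed by the reflection $n\to-n$.

For $\sigma_A=\prod_{x\in A}\sigma_x$ with $|A|$ even, define

$$\Phi\sigma_A=\prod_m S_2^m\Big(\prod_{n:\,(n,m)\in A}Z_n\Big), \tag{8}$$

with $m$ increasing from left to right. Extend $\Phi$ linearly to complex even local functions. It turns the two unit translations into $S_1$ and $S_2$. Since $T$ is symmetric and reflection invariant, it turns the half-turn into $\vartheta$. All three maps preserve the normalized trace, written ${\rm tr}$.

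**Lemma 1.** *$\Phi$ maps onto $\mathcal A$. If $f$ depends only on sites with $|n|,|m|<\ell$, and $B=\{|n|\le4\ell,\ |m|<\ell\}$, then $E_Bf=0$ if and only if $\Phi f=0$.*

*Proof.* Put $Z'=(\cosh2K^*+X\sinh2K^*)Z$. The monomials on rows $0$ and $1$ are mapped to $V_2^{1/2}\prod Z_n\prod Z'_{n'}V_2^{-1/2}$, with $n$ and $n'$ running over their sites in the two rows. The matrices $1,Z,Z',ZZ'$ span all $2\times2$ matrices. Hence the products with an even number of factors span $\mathcal A$.

Now fix the spins outside $B$, and let $s_m$ be the part of row $m$ with $|n|\le4\ell$. The conditional weight is proportional to $\prod_{m=-\ell}^{\ell-1}\langle s_m|T_m|s_{m+1}\rangle$. Here $T_m$ is the open-chain transfer matrix times an invertible diagonal factor on the two end sites, determined by the fixed side spins.

Insert $f$, and move each of its factors to row $0$ by conjugation. The supports stay within $|n|<3\ell$, so the ends play no role. Thus $E_Bf$ is a positive multiple of

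$$\langle s_{-\ell}|\,T_{-\ell}\cdots T_{-1}\,(\Phi f)\,T_0\cdots T_{\ell-1}\,|s_\ell\rangle .$$

The $T_m$ are invertible and $s_{\pm\ell}$ are arbitrary. So $E_Bf$ vanishes identically exactly when $\Phi f=0$. ∎

The next step determines the possible conserved charges.

**Lemma 2.** *Let $Q$ be a formal, possibly infinite, linear combination of non-identity Pauli strings in $\mathcal A$ of bounded length. If $S_1^LQ=S_2^LQ=Q$, then $S_1Q=S_2Q=\vartheta Q=Q$.*

*Proof.* Introduce Majorana operators by $X_n=i\gamma_{2n}\gamma_{2n+1}$ and $Z_nZ_{n+1}=i\gamma_{2n+1}\gamma_{2n+2}$. Up to phases, the strings in $\mathcal A$ are the Majorana monomials of even degree. The map $\vartheta$ reverses products and sends $\gamma_a$ to $\gamma_{1-a}$.

Represent $\gamma_{2n}$ by $w^n(1,0)^T$ and $\gamma_{2n+1}$ by $w^n(0,1)^T$. Then $S_1$ is multiplication by $w$, and $S_2$ is multiplication by $U(w)=R(w)R_*R(w)$, where

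$$R(w)=\begin{pmatrix}\cosh K&-iw\sinh K\\ iw^{-1}\sinh K&\cosh K\end{pmatrix},\qquad R_*=\begin{pmatrix}\cosh2K^*&i\sinh2K^*\\-i\sinh2K^*&\cosh2K^*\end{pmatrix}.$$

With $\kappa=2\cosh2K\cosh2K^*$, multiplying out gives

$$\det U=1,\qquad U_{11}=U_{22}=\tfrac12(\kappa-w-w^{-1}),\qquad U(w^{-1})^T=U(w)^{-1}. \tag{9}$$

The eigenvalues $\lambda$ of $U(w)$ are therefore the zeros of

$$P(w,\lambda)=\lambda+\lambda^{-1}+w+w^{-1}-\kappa .$$

The discriminant in $\lambda$ is $(\kappa-2-w-w^{-1})(\kappa+2-w-w^{-1})$. It has simple zeros where its second factor vanishes, so it is not a square and $P$ is irreducible.

We need the following consequence:

(∗) If $\xi\neq0$ and $U(w)\otimes U(\xi/w)$ has a fixed eigenvalue $\eta$ for infinitely many $w$, then $\xi=\eta=1$.

Indeed, the irreducible Laurent polynomials $P(w,\lambda)$ and $P(\xi/w,\eta/\lambda)$ then have infinitely many common zeros. They contain the same monomials, so by Bézout's theorem they are proportional. Their constant terms are equal and nonzero, so they coincide. This forces $\xi=\eta=1$.

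By a finite Fourier decomposition we may assume $S_1Q=\zeta Q$ and $S_2Q=\omega Q$, with $\zeta^L=\omega^L=1$. Both maps preserve the Majorana degree, so we may also assume that $Q\ne0$ has a single even degree $k\ge2$.

Identify Majorana monomials with antisymmetrized tensor products. Then $Q=\sum_n\zeta^{-n}S_1^n\rho$, where $\rho(w_1,\dots,w_k)$ is a Laurent polynomial with values in $(\mathbb C^2)^{\otimes k}$. Such a sum vanishes exactly when $\rho$ vanishes on the surface $w_1\cdots w_k=\zeta$. Hence, on this surface, $\rho\not\equiv0$ and

$$[U(w_1)\otimes\cdots\otimes U(w_k)-\omega]\,\rho=0. \tag{10}$$

The determinant of the bracket is a Laurent polynomial in $w_2,\dots,w_k$, and it must vanish identically.

If $k\ge4$, fix $w_3,\dots,w_k$ so that $\xi=\zeta/(w_3\cdots w_k)\ne1$. For every $w$, the matrix $U(w)\otimes U(\xi/w)$ then has an eigenvalue in a fixed finite set, which contradicts (∗). So $k=2$, and (∗) gives $\zeta=\omega=1$.

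Finally, view $\Psi(w)=\rho(w,w^{-1})$ as a $2\times2$ matrix. By (9) and (10) it commutes with $U(w)$. For generic $w$ it is therefore a linear combination of $1$ and $U(w)$, so its diagonal entries are equal. The map $\vartheta$ sends $\Psi_{ab}(w)$ to $\Psi_{3-b,3-a}(w)$, which only exchanges those two entries. Hence $\vartheta Q=Q$. ∎

Every charge is thus even under the half-turn. The charge produced by the dynamics is a flux through a line, and it changes sign under the half-turn. This gives the decomposition we need.

**Lemma 3.** *There are admissible families $u^1,u^2$, with $\Phi u^i_x=0$, such that*

$$v_x=\sum_{i=1,2}\big(u^i_x-u^i_{x-e_i}\big). \tag{11}$$

*Proof.* Put $\tilde\sigma_A=\sigma_A-{\rm tr}\,\Phi\sigma_A$. By Lemma 1, $\Phi v_x=0$, so we can expand $v_x=\sum_{A\ne\emptyset}v_x(A)\tilde\sigma_A$. Stationarity gives

$$\sum_xv_x(A)=0\quad\text{for every }A. \tag{12}$$

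For each $A$, carry the amount $v_x(A)$ from $x$ to the lexicographically first site of $A$, first horizontally and then vertically. Let $j^i_x(A)$ be the net amount passing from $x$ to $x+e_i$. The families $j^i_x=\sum_Aj^i_x(A)\tilde\sigma_A$ are admissible, and by (12) they satisfy (11) in place of $u$. Their images under $\Phi$ are traceless, but need not vanish.

The flux through the line between rows $m$ and $m+1$ defines the formal sum

$$Q_m=\sum_n\Phi j^2_{(n,m)}=\sum_A\Big[\sum_{x:\,x_2\le m}v_x(A)\Big]\Phi\tilde\sigma_A. \tag{13}$$

Since $Q_m-Q_{m-1}=\sum_n\Phi v_{(n,m)}=0$, this is a single operator $Q$, independent of $m$. Periodicity gives $S_1^LQ=S_2^LQ=Q$, so Lemma 2 applies.

By (13), $Q$ is linear in the rates. Translating the dynamics by $y$ replaces $Q$ by $S^yQ=Q$, where $S^y=S_1^{y_1}S_2^{y_2}$. The translation average of $\mathcal L$ therefore has the same $Q$. A half-turn exchanges the half-planes on the two sides of the line, so by (12) it replaces $Q$ by $-\vartheta Q=-Q$. Condition (d) now gives $Q=0$.

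We may therefore define

$$p_x=\sum_{n\le x_1}\Phi j^2_{(n,x_2)}=-\sum_{n>x_1}\Phi j^2_{(n,x_2)}. \tag{14}$$

Apply $S^{-x}$ to both expressions. The first then contains only strings to the left of site $C$, and the second only strings to the right of site $-C$. So $S^{-x}p_x$ is a traceless operator supported in $[-C,C]$. Each of its coefficients is a sum of at most $C$ bounded terms.

Apply a fixed linear right inverse of $\Phi$ to $S^{-x}p_x$, and translate the result by $x$. This yields an admissible family with $\Phi\phi_x=p_x$. Set

$$u^1_x=j^1_x+\phi_x-\phi_{x-e_2},\qquad u^2_x=j^2_x-\phi_x+\phi_{x-e_1}.$$

The added terms have zero divergence, so (11) holds. Equation (14) gives $\Phi u^2_x=0$. Applying $\Phi$ to (11) then shows that $\Phi u^1_x$ does not depend on $x_1$. For fixed $x_2$, this operator is supported within a fixed distance of site $x_1$, so it is a scalar. It is traceless, so it is zero. ∎

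We can now prove the sector inequality. Put $\mathcal D(f)=\sum_x\|\nabla_xf\|^2$. By stationarity and (a),

$$\mathcal E(f):=-\langle f,\mathcal Lf\rangle=\tfrac12\sum_D\langle c_D(\nabla_Df)^2\rangle\ge\tfrac12c_-\mathcal D(f). \tag{15}$$

We claim that, for all real $f$ and $g$,

$$|\langle f,\mathcal Lg\rangle|\le C\,\mathcal D(f)^{1/2}\mathcal D(g)^{1/2}. \tag{16}$$

By Lemmas 1 and 3, there are squares $B_x$ of side at most $C$, centred at $x$, such that $\mathcal L_x$ flips only spins in $B_x$ and $E_{B_x}u^i_x=E_{B_{x+e_i}}u^i_x=0$. Let $B'_x$ be $B_x$ enlarged by one layer. Write $f^x=E_{B_x}f$ and $\delta_xf=f-E_{B'_x}f$.

The moves of $\mathcal L_x$ do not change $f^x$, so $\langle f^x,\mathcal L_xg\rangle=\langle v_xf^xg\rangle$. Summing by parts with (11) gives

$$\langle f,\mathcal Lg\rangle=\sum_x\langle f-f^x,\mathcal L_xg\rangle+\sum_{x,i}\big\langle u^i_x\,(f^x-f^{x+e_i})\,g\big\rangle. \tag{17}$$

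In each term $g$ may be replaced by $\delta_xg$. In the first sum this is because $\mathcal L_xE_{B'_x}g=0$. In the second, $f^xE_{B'_x}g$ does not depend on the spins in $B_x$, and $f^{x+e_i}E_{B'_x}g$ does not depend on those in $B_{x+e_i}$. Both are therefore orthogonal to $u^i_x$.

The norms $\|f-f^x\|$ and $\|f-f^{x+e_i}\|$ are at most $\|\delta_xf\|$, while $\mathcal L_x$ and $u^i_x$ are bounded by $C$. Hence

$$|\langle f,\mathcal Lg\rangle|\le C\sum_x\|\delta_xf\|\,\|\delta_xg\|.$$

In a square of bounded size all conditional probabilities are bounded below, so $\|\delta_xf\|^2\le C\sum_{y\in B'_x}\|\nabla_yf\|^2$. The Cauchy–Schwarz inequality now gives (16).

The theorem follows from (15) and (16) by Hilbert space arguments of a standard kind [19]. We compare each quantity in (4) with an expression that involves only $\pi$. The same comparison holds for Glauber dynamics, which proves the bounds on the ratios. The symbol $\asymp$ means equality up to a factor $C$.

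Consider first the displacement. From $\frac{d}{dt}\|g_t\|^2=-2\mathcal E(g_t)$ we get

$$\Delta_g(t)=\|g-g_t\|^2+2\int_0^t\mathcal E(g_s)\,ds. \tag{18}$$

Also $\Delta_g(t)=-2\int_0^t\langle g,\mathcal Lg_s\rangle\,ds$. By (16), (15) and (18), this is at most $C[t\mathcal D(g)]^{1/2}\Delta_g(t)^{1/2}$. Thus

$$\Delta_g(t)\le Ct\,\mathcal D(g). \tag{19}$$

We claim that

$$\Delta_f(t)\asymp\inf_g\big\{\|f-g\|^2+t\,\mathcal D(g)\big\}. \tag{20}$$

The upper bound follows from (19) and $\Delta_f\le2\Delta_{f-g}+2\Delta_g\le8\|f-g\|^2+2\Delta_g$. For the lower bound, (15) and (18) give an $s\le t$ such that $g=f_s$ satisfies $t\mathcal D(g)\le\Delta_f(t)/c_-$. Then (18) and (19) yield

$$\|f-g\|\le\|f-f_t\|+\|g_{t-s}-g\|\le C\Delta_f(t)^{1/2},$$

which proves (20).

For the autocorrelation, work with functions of mean zero and put $\|g\|_\mu^2=\mu\|g\|^2+\mathcal D(g)$. Let $\psi=(\mu-\mathcal L)^{-1}f$. By (15) and (16),

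$$I_f(\mu)=\langle f,\psi\rangle=\mu\|\psi\|^2+\mathcal E(\psi)\asymp\|\psi\|_\mu^2 .$$

By (16), $|\langle g,f\rangle|=|\langle g,(\mu-\mathcal L)\psi\rangle|\le C\|g\|_\mu\|\psi\|_\mu$ for every $g$. The choice $g=\psi$ attains this bound up to a constant. Hence

$$I_f(\mu)\asymp\sup_g\frac{\langle f,g\rangle^2}{\|g\|_\mu^2}. \tag{21}$$

For the relaxation time, let $\tau_0$ be the maximum of $\|f\|^2/\mathcal D(f)$ over functions of mean zero. Equation (15) gives $\tau\le2\tau_0/c_-$. For a maximizer with $\|f\|=1$, equation (19) gives

$$2(1-e^{-1})\le\Delta_f(\tau)\le C\tau/\tau_0 .$$

So $\tau\asymp\tau_0$, and the theorem is proved. ∎

Condition (d) was used only to show $Q=0$, and Lemma 3 is false without it. For the directed rates $c_x=\exp[-2K\sigma_x(\sigma_{x+e_1}+\sigma_{x+e_2})]$ of Refs. [8–10], equation (13) gives

$$Q=-V_2^{1/2}\sum_n\big(\cosh2K\,X_n+\cosh2K\sinh2K\,Z_nZ_{n+1}+\sinh2K\,X_nZ_nZ_{n+1}\big)V_2^{-1/2}.$$

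This is nonzero, whereas a null current would carry zero flux. We do not determine $z$ for this model. However, under (a)–(c) alone, $\mathcal L$ minus its translation average has $Q=0$. That difference still obeys (16), whose proof does not use positivity of the rates. Any failure of (16) must therefore come from a spatially uniform term that is odd under the half-turn.

The majority vote model with noise $0<q<1/2$ satisfies (a), (b) and (d). It does not satisfy (c), since global balance would require $q/(1-q)=e^{-8K}=e^{-4K}$ [10]. For this model we have only a weaker statement, an instance of the fluctuation-response inequality of Dechant and Sasa [20].

Its flip rates are at least $q$. Add to them a bias $-qh\sigma_x$, and take averages in the model's own stationary state. At $h=0$, with $-\mathcal L\psi=M$, first-order perturbation theory gives $\partial_h\langle M\rangle=-q\sum_x\langle\sigma_x\nabla_x\psi\rangle$. The Cauchy–Schwarz inequality and (15) then give

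$$(\partial_h\langle M\rangle)^2\le2qL^2I_M(0). \tag{22}$$

If $\partial_h\langle M\rangle$ and $\langle M^2\rangle$ both have the Ising scaling $L^{15/4}$, the integrated autocorrelation time grows at least as $L^{7/4}$.

To summarize, the equality of $z$ with its kinetic Ising value, observed numerically for one irreversible model in Ref. [3], holds exactly for every dynamics satisfying (a)–(d). The agreement extends beyond the exponent: in the stationary process it holds up to constants for all observables, at short and long times. The theorem does not cover the majority vote model itself, and it says nothing about $\theta$, which concerns a quench from a state far from $\pi$. Both questions remain open here, as does the value of $z$ on the torus when $Q\ne0$.
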